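\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}

\title{\bf Crossingless matchings and a faithful action of the mapping class group of the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\V{\mathbb V}
\def\mc{\mathcal}
\def\cO{\mathcal O}
\def\cR{\mathcal R}
\def\mm{\mathfrak m}
\def\o{\otimes}
\def\lra{\longrightarrow}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\Ext{\mathrm{Ext}}
\def\Br{\mathrm{Br}}
\def\Mod{\mathrm{Mod}}
\def\Kh{\mathrm{Kh}}
\def\Irr{\mathrm{Irr}}
\def\HH{\mathrm{H}}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Khovanov \cite{Kh1} defined rings $H^n$ and an action of the braid group
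$\Br_{2n}$ on the homotopy category $\mc K$ of bounded complexes of graded
projective $H^n$-modules. This action categorifies the Jones representation
of shape $(n,n).$ In \cite{Kh2} he identified the center of $H^n$ with the
cohomology of the $(n,n)$ Springer variety and showed that a braid acts on the
center through its permutation. This paper determines how much of the braid is
remembered by the category itself.

Let $\cR_\beta$ be the functor assigned to a braid $\beta,$ and let $\Mod_{2n}$
be the mapping class group of the sphere with $2n$ marked points, a quotient of
$\Br_{2n}.$

\begin{theorem}\label{faithful}
Let $n\ge 2.$ If $\cR_\beta$ is isomorphic to a shift of the identity functor,
then $\beta$ is trivial in $\Mod_{2n}.$ This holds over $\Z$ and over every field.
\end{theorem}

The converse is due to Rozansky \cite{Roz}. Thus, up to shifts, $\Mod_{2n}$ acts
\emph{faithfully} on $\mc K.$ The same question for the Jones representation
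goes back to \cite{Jones} and, to our knowledge, is open for $n\ge 3.$

We deduce Theorem~\ref{faithful} from a lower bound for Khovanov homology. Let
$B^n$ be the set of crossingless matchings of $2n$ points. For $a,b\in B^n$ let
$W(b)\beta a$ be the link obtained by closing $\beta$ with $a$ at the bottom and
the reflection of $b$ at the top. Put
\[
 N(\beta)=\sum_{a,b\in B^n}\dim \Kh(W(b)\beta a;\Q).
\]
These links, and hence $N(\beta),$ depend only on the class of $\beta$ in
$\Mod_{2n}.$

Mark $m$ points on a diameter of a disk and let $\gamma_1,\dots,\gamma_{m-1}$ be
the segments between consecutive points. For $\beta\in\Br_m$ put
\[
 \|\beta\|=\sum_{i,i'=1}^{m-1} I(\gamma_i,\beta\gamma_{i'}),
\]
where $I$ is the geometric intersection number, a common endpoint being counted
as $\frac12.$ The image of $\Br_{2n-1}$ in $\Mod_{2n}$ is the stabilizer of the last
point, a subgroup of finite index.

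\begin{theorem}\label{bound}
For each $n\ge 2$ there is $c>0$ such that
\[
 N(\beta)\ \ge\ c\,\|\beta\|\qquad\mbox{for all }\beta\in\Br_{2n-1}.
\]
\end{theorem}

Dimensions over any other field are at least the rational ones, so the bound
holds in every characteristic.

\begin{corollary}\label{proper}
For any constant $C$ only finitely many $\beta\in\Mod_{2n}$ have $N(\beta)\le C.$
\end{corollary}

\begin{corollary}\label{growth}
If $\beta\in\Mod_{2n}$ is pseudo-Anosov with dilatation $\delta,$ then there is
$c>0$ with $N(\beta^p)\ge c\,\delta^p$ for all $p\ge 0.$
\end{corollary}

Corollary~\ref{growth} is a categorical counterpart of the conjecture of
Andersen, Masbaum and Ueno \cite{AMU} that quantum representations detect
pseudo-Anosov maps. By the theorem of Abouzaid and Smith \cite{AbS}, $N(\beta)$
is also the total rank of the Floer cohomology between the matching Lagrangians in
the $(n,n)$ nilpotent slice and their images under the monodromy of $\beta.$ Both
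corollaries therefore apply to that monodromy.

\vspace{0.07in}

We recall the algebras that appear in the proof. For $1\le k\le m/2$ let $B^{m,k}$
be the set of diagrams of $k$ cups and $m-2k$ rays on $m$ points, without
crossings. The generalized arc algebra $H_{m,k}$ \cite{CK,BS1,BS2}, which we take
over $\C,$ is graded and has indecomposable projective modules $P_a$ for
$a\in B^{m,k}.$ The flat tangle $U_i,$ a cap and a cup at the points $i,i+1,$ gives
a bimodule $\mc F(U_i).$ We let the generator $\sigma_i\in\Br_m$ act by tensoring
with
\[
 0\lra H_{m,k}\lra \mc F(U_i)\lra 0 .
\]
This is inverse to the generator used in \cite{Kh2,KS}. The difference is a
mirror reflection, which changes neither $N(\beta)$ nor $\|\beta\|.$ Write $\Hom^*$
for the sum of morphism spaces over all homological and internal shifts, and put
\[
 r_k(\beta)=\sum_{a,b\in B^{m,k}}\dim\Hom^*(P_b,\cR_\beta P_a).
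\]

Three cases are important for us. The algebra $H_{2n,n}$ is $H^n\o\C.$ The algebra
$H_{2n-1,n-1}$ is its quotient by the central element $X_{2n},$ a dot on the circle
through the last point. For $m\ge3$ the algebra $H_{m,1}$ is the zigzag algebra, which
categorifies the Burau representation. In the last case Khovanov and Seidel
\cite[Theorem 1.1]{KS} proved that
\begin{equation}\label{KS}
 r_1(\beta)=2\|\beta\|.
\end{equation}

\begin{theorem}\label{two-row}
If $1\le k<m/2,$ there is $c>0$ such that $r_k(\beta)\ge c\,\|\beta\|$ for all
$\beta\in\Br_m.$ Only central braids can act on complexes of projective
$H_{m,k}$-modules by a shift.
\end{theorem}

Theorems~\ref{faithful} and \ref{two-row} together cover the categorifications of
all Temperley--Lieb representations of dimension greater than one.

Theorem~\ref{two-row} is proved on the Koszul dual side. There a braid acts by
a derived twisting functor $T_\beta$ on each block $\cO_\lambda$ of the highest weight
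category for $\mathfrak{gl}_m.$ Let $\Irr_\lambda$ be the set of simple objects of
$\cO_\lambda$ killed by the raising translation functors; definitions are in
Section~\ref{sec-O}. The argument applies to more than two rows.

\begin{theorem}\label{blocks}
Let $\lambda=(j+1,j,\dots,j,r)$ be a partition of $m,$ with $1\le r\le j$ and any
number, possibly zero, of middle parts $j.$ There is $c>0$ such that for all $\beta$
\[
 \sum_{L,L'\in\Irr_\lambda}\dim\Ext^*(T_\beta L,L')\ \ge\ c\,\|\beta\|.
\]
\end{theorem}

For generic $q$ there is no nonzero map from the Burau representation to another
irreducible representation of the Hecke algebra. Such maps do exist at roots of
unity, see \cite{GL} for two rows. We construct an analogue of them: a functor from
the Burau category to \emph{2-periodic} complexes whose homology is built from
$\Irr_\lambda.$ It comes from a matrix factorization, in the sense of Eisenbud
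\cite{Eis}, of the elementary symmetric polynomial $e_{j+1},$ one of the relations
in the cohomology of the flag variety. The functor commutes with braids, and it
carries intersection numbers from one category into the other.

\vspace{0.07in}

The closest earlier result is (\ref{KS}), the case $k=1,$ which we use. Jensen
\cite{Jen} proved faithfulness for Rouquier complexes in finite type, and Baldwin
and Grigsby \cite{BG} showed that annular Khovanov homology detects the trivial
braid. Both work with categories that see the Burau representation directly,
whereas for $n\ge3$ the category $\mc K$ does not. Lipshitz, Ozsv\'ath and Thurston
\cite{LOT} constructed a faithful categorical action for surfaces with boundary. The
qualitative Theorem~\ref{faithful} can also be approached through the unlink
detection theorems \cite{KM,HN,BaS}, which rest on gauge theory, although we have
not seen this written down. We know of no earlier bound like Theorem~\ref{bound} for
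$n\ge3.$ The proofs below use neither gauge theory nor Floer homology.

In Section~\ref{sec-conj} we state two extensions that we have not proved.

\section{Highest weight categories and cup diagrams}\label{sec-O}

Until Section~\ref{sec-arc} the ground field is $\C.$ For a composition
$\mu=(\mu_1,\mu_2,\dots)$ of $m$ fix an integral block $\cO_\mu$ of the category $\cO$
for $\mathfrak{gl}_m$ whose dominant weight has stabilizer
$S_\mu=S_{\mu_1}\times S_{\mu_2}\times\cdots.$ It is the category of
finite-dimensional modules over a finite-dimensional algebra $A_\mu$ of finite global
dimension.

Verma modules and simple modules in $\cO_\mu$ are labelled by words with $\mu_s$
letters $s,$ the dominant weight corresponding to the nondecreasing word. Call a
module \emph{$i$-finite} if it is locally finite for the $i$-th simple root subalgebra
$\mathfrak{sl}_2.$ A simple module is $i$-finite iff its $i$-th letter is smaller than
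the next one. Let
\[
 R_\mu=\C[x_1,\dots,x_m]^{S_\mu},\qquad C_\mu=R_\mu/(e_1,\dots,e_m),
\]
where $e_s$ are the elementary symmetric polynomials in all $m$ variables. We use
four groups of known facts.

\vspace{0.07in}

(F1) \emph{Translation functors.} If $\nu$ refines $\mu,$ there are exact biadjoint
functors $\theta_\mu^\nu:\cO_\mu\to\cO_\nu$ and $\theta_\nu^\mu:\cO_\nu\to\cO_\mu.$ They
preserve projective modules and $i$-finite modules. On classes of Verma modules,
$\theta_\nu^\mu$ merges letters, and $\theta_\mu^\nu$ takes a word to the sum of all words
that merge to it.

\vspace{0.05in}

(F2) \emph{Soergel's theorems} \cite{Soe}. The center of $U(\mathfrak{gl}_m)$ acts on
$\cO_\mu$ through a surjection onto $C_\mu.$ There is an exact $C_\mu$-linear functor
$\V:\cO_\mu\to C_\mu\mbox{-mod},$ fully faithful on projectives. It turns
$\theta_\mu^\nu$ into $R_\nu\o_{R_\mu}-$ and $\theta_\nu^\mu$ into restriction of scalars.
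In particular, both translation functors are $R_\mu$-linear.

\vspace{0.05in}

(F3) \emph{Twisting functors} \cite{AS}. There are right exact endofunctors $T_i$ of
each block, $1\le i<m.$ They are linear over the center and commute with translation
functors up to natural isomorphism. Their left derived functors are autoequivalences,
which we denote by $T_{\sigma_i}.$ If $L$ is simple and $i$-finite, then
$T_{\sigma_i}L\cong L[1].$ If $L$ is simple and not $i$-finite, then $T_{\sigma_i}L$ is a
module, an extension of $L$ by a semisimple $i$-finite submodule. (Statements given
in \cite{AS} for regular blocks pass to singular blocks by translation.)

For a word $\beta$ in the $\sigma_i^{\pm1}$ let $T_\beta$ be the corresponding
composition. These functors satisfy the braid relations, but we will not need this.

The \emph{raising functors} on $\cO_\lambda$ are
$E_b=\theta_\kappa^{\lambda^+}\theta_\lambda^\kappa,$ one for each pair of adjacent parts, where
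\[
 \kappa=(\dots,\lambda_b,1,\lambda_{b+1}-1,\dots),\qquad
 \lambda^+=(\dots,\lambda_b+1,\lambda_{b+1}-1,\dots).
\]
The set $\Irr_\lambda$ consists of the simple modules killed by all $E_b.$

\vspace{0.05in}

(F4) \emph{Two parts.} Let $\mu$ have two parts, the smaller equal to $k.$ The cup
diagram of a word is obtained by repeatedly joining a letter $1$ to a letter $2$ that
follows it with no unjoined letters in between. Words with $k$ cups correspond to
elements $a\in B^{m,k};$ write $L_a$ for their simple modules.

The algebra $A_\mu$ is Koszul, and the Ext algebra of the sum of its simple modules is
the extended arc algebra, with idempotents matched by cup diagrams
\cite{BGS,Str,BS3}. In particular, $\mathrm{RHom}(\oplus L_a,\oplus L_a)$ is formal with
cohomology $H_{m,k}.$ Classes of simple modules form the dual canonical basis of a
weight space of $(\C^2)^{\o m},$ on which $E_1$ acts by the raising operator
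\cite{BFK,FKS}. From the description of this basis by cups \cite{FK} one has
\[
 \Irr_{(m-k,k)}=\{L_a\,|\,a\in B^{m,k}\}.
\]

\vspace{0.07in}

The next proposition is a form of the known comparison between twisting functors
and Khovanov's complexes \cite{Str,MS,Web}. We include a proof of the version that
we need.

\begin{prop}\label{dictionary}
In the notation of {\rm (F4)}, for all $a,b\in B^{m,k}$ and all $\beta$
\[
 \dim\Ext^*(T_\beta L_a,L_b)=\dim\Hom^*(\cR_\beta P_a,P_b).
\]
\end{prop}

\emph{Proof:} Regard $H_{m,k}$ as a dg algebra with zero differential, and let $\mc D$
be its derived category. By formality, the triangulated category generated by the
$L_a$ embeds fully faithfully in $\mc D,$ with $L_a$ going to $P_a.$ Complexes of graded
projective modules also map to $\mc D,$ by collapsing the two gradings, and this functor
preserves $\Hom^*.$ It suffices to show that
\begin{equation}\label{same}
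 T_\beta L_a\cong\cR_\beta P_a\quad\mbox{in }\mc D,\quad\mbox{for all }a.
\end{equation}

First consider one generator. There are three cases.
\begin{itemize}
\item[(i)] The diagram $a$ has a cup at $i,i+1.$ Then $T_{\sigma_i}L_a\cong L_a[1]$ and
$\cR_{\sigma_i}P_a\cong P_a[1].$
\item[(ii)] Both points $i,i+1$ lie on rays. Then both functors fix the object.
\item[(iii)] Otherwise let $a'$ be the diagram $U_ia.$ The spaces $\Ext^1(L_a,L_{a'})$ and
$\Ext^1(L_{a'},L_a)$ are one-dimensional. There is a triangle
\begin{equation}\label{triangle}
 L_{a'}\lra T_{\sigma_i}L_a\lra L_a\lra L_{a'}[1]
\end{equation}
with nonzero last map, and a similar triangle for $P_a$ and $\cR_{\sigma_i}.$
\end{itemize}
For $\cR_{\sigma_i}$ these statements follow from its definition. For $T_{\sigma_i},$ case
(i) is part of (F3). In the other two cases let $S$ be the semisimple $i$-finite kernel
of $T_{\sigma_i}L_a\to L_a,$ and let $L'$ be simple and $i$-finite. Then
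\[
 \Ext^p(T_{\sigma_i}L_a,L')=\Ext^{p-1}(L_a,L')=0\qquad\mbox{for }p=0,1,
\]
so $\Hom(S,L')\cong\Ext^1(L_a,L').$

The last group is a space of degree one maps between projective modules over the
extended arc algebra. Its target has a cup at $i,i+1.$ By the adjunction between cup and
cap \cite{BS2}, it is a space of degree zero maps from the result of capping off $P_a.$
That module is zero in case (ii) and is an indecomposable projective in case (iii).
Hence $S=0$ in case (ii), and $S=L_{a'}$ in case (iii).

We now show that (\ref{same}) holds for $\beta$ iff it holds for $\beta\sigma_i.$ This is
clear for $a$ in cases (i) and (ii). In case (iii) apply $T_\beta$ to (\ref{triangle}) and
$\cR_\beta$ to its analogue. We see that $T_{\beta\sigma_i}L_a[1]$ is the cone of a nonzero
element of the one-dimensional space $\Ext^1(T_\beta L_a,T_\beta L_{a'}).$ In the other
direction, $T_\beta L_a$ is the cone of an element of the one-dimensional space
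$\Hom(T_{\beta\sigma_i}L_{a'}[-1],T_{\beta\sigma_i}L_a),$ and this element is nonzero because
$T_\beta L_a$ is indecomposable. The same descriptions hold for $\cR.$ They determine the
objects up to isomorphism, and induction on the length of $\beta$ proves (\ref{same}).
$\square$

\vspace{0.07in}

Let $\omega=(1,m-1),$ with $m\ge3.$ Denote by $\Delta_i$ and $L_i$ the Verma module and the
simple module of $\cO_\omega$ with the letter $1$ in position $i.$ For $i<m$ we have
$[L_i]=[\Delta_i]-[\Delta_{i+1}].$ The module $L_i$ is the only simple $i$-finite module and
has no self-extensions, so every $i$-finite module in $\cO_\omega$ is a sum of copies of
$L_i.$ Proposition~\ref{dictionary} and (\ref{KS}) give
\begin{equation}\label{burau}
 \sum_{i,i'=1}^{m-1}\dim\Ext^*(T_\beta L_{i'},L_i)=r_1(\beta^{-1})=2\|\beta\|.
\end{equation}

\section{Proof of Theorem~\ref{blocks}}\label{sec-main}

\vspace{0.05in}

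{\bf Periodic complexes}

\vspace{0.1in}

Put $A=A_\lambda.$ A \emph{periodic complex} is a $\Z/2$-graded finite-dimensional
$A$-module with an odd endomorphism of square zero. We denote its total homology by $\HH.$
When a bounded complex is tensored with a periodic one, its grading is reduced modulo $2.$
Unmarked tensor products in this subsection are over $A.$ Write $Y\sim Y'$ if two periodic
complexes are connected by a chain of quasi-isomorphisms.

\begin{lemma}\label{periodic}
Let $M$ be a bounded complex of projective $A$-bimodules. Let $W$ and $Y$ be periodic
complexes of right and left modules, respectively.
\begin{itemize}
\item[(a)] $\dim\HH(W\o M\o Y)\le\dim\HH(\HH W\o M\o\HH Y).$ In particular, $M\o-$
preserves quasi-isomorphisms.
\item[(b)] Let $D\to D'$ be a quasi-isomorphism of bounded complexes of bimodules. Suppose
that $Y$ has projective terms, or that $D$ and $D'$ consist of projective right modules.
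Then $D\o Y\to D'\o Y$ is a quasi-isomorphism.
\item[(c)] If $Y\sim Y'$ and both have projective terms, they are homotopy equivalent.
\end{itemize}
\end{lemma}

\emph{Proof:} (a) Filter by the degree in $M.$ The filtration is finite. Each term of $M$ is
a sum of bimodules $Ae\o_\C fA$ with $e,f$ idempotents, so the first page of the spectral
sequence is the complex $\HH W\o M\o\HH Y.$ For the second claim take $W=A$ and let $Y$ be the
cone of a quasi-isomorphism.

(b) The cone of $D\to D'$ is bounded and acyclic. It is therefore a finite iterated extension
of cones of identity maps. Under either hypothesis these extensions remain exact after
tensoring with $Y.$

(c) In an acyclic periodic complex of projectives, the modules of cycles are syzygies of
themselves of arbitrarily high order. Since $A$ has finite global dimension they are
projective, and the complex is contractible. Thus a quasi-isomorphism between periodic
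complexes of projectives is a homotopy equivalence. Now tensor the given chain of
quasi-isomorphisms with a finite projective bimodule resolution of $A,$ and use (a) and (b).
$\square$

\vspace{0.1in}

{\bf The functor $G$}

\vspace{0.1in}

Split the first part of $\lambda=(j+1,j,\dots,j,r)$ to get the composition
\[
 \nu=(1,j,j,\dots,j,r),
\]
which refines both $\lambda$ and $\omega.$ All parts of $\nu$ are at most $j.$ Hence $R_\nu$ is a
polynomial ring on generators of degree at most $j,$ the elementary symmetric polynomials in
the separate groups of variables. Let $\mm$ be its ideal of elements of positive degree. The
polynomial
\[
 w=e_{j+1}(x_1,\dots,x_m)
\]
has degree $j+1,$ so it lies in $\mm^2.$ Write $w=\sum_s f_sg_s$ with $f_s,g_s\in\mm,$ and let
\[
 Q=\bigotimes_s\ \bigl(R_\nu\stackrel{f_s}{\lra}R_\nu\stackrel{g_s}{\lra}R_\nu\bigr)
\]
be the Koszul matrix factorization. It is a nonzero $\Z/2$-graded free $R_\nu$-module of finite
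rank, with an odd endomorphism $d$ whose entries lie in $\mm$ and which satisfies $d^2=w.$

By (F2), $R_\nu$ acts on every object of $\cO_\nu,$ and $w$ acts by zero. For $X\in\cO_\omega$ we
can therefore define a periodic complex in $\cO_\lambda$:
\[
 GX=\theta_\nu^\lambda\bigl(Q\o_{R_\nu}\theta_\omega^\nu X\bigr).
\]
Extend $G$ to bounded complexes by taking total complexes. It is exact, and it takes complexes
of projectives to periodic complexes of projectives. It preserves homotopy equivalences and,
by the argument for Lemma~\ref{periodic}(b), quasi-isomorphisms.

\begin{prop}\label{killed}
For every $X\in\cO_\omega,$ all composition factors of $\HH(GX)$ belong to $\Irr_\lambda.$
\end{prop}

\emph{Proof:} Since $E_b$ is exact, we must show that $E_bGX$ is acyclic for every $b.$ Passing
to a finite projective resolution, we may assume that $X$ is projective.

Let $\kappa$ and $\lambda^+$ be as in the definition of $E_b.$ The composition $\nu$ splits the
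first part of $\lambda,$ while $\kappa$ splits a different part. Their common refinement $\nu'$
therefore satisfies $R_{\nu'}=R_\kappa\o_{R_\lambda}R_\nu.$ By (F2),
\[
 \V(E_bGX)\cong Q'\o_{R_\omega}\V X,\qquad Q'=R_{\nu'}\o_{R_\nu}Q,
\]
as periodic complexes of $R_{\lambda^+}$-modules.

Let $\nu''=(1,\lambda_1^+-1,\lambda_2^+,\dots).$ Then $R_{\nu''}$ contains both $R_\omega$ and
$R_{\lambda^+},$ and $R_{\nu'}$ is a free $R_{\nu''}$-module of finite rank. So $Q'$ is a matrix
factorization of $w$ over $R_{\nu''}.$

The composition $\nu''$ has a part equal to $j+1.$ It is $\lambda_1^+-1$ if $b=1,$ and
$\lambda_b^+$ if $b>1.$ Let $u$ be the product of the variables in that group. It is one of the
free generators of the polynomial ring $R_{\nu''},$ and $\partial w/\partial u=1.$ Write $d$ as a
matrix over $R_{\nu''}$ and differentiate the equation $d^2=w$:
\[
 d\,\frac{\partial d}{\partial u}+\frac{\partial d}{\partial u}\,d=1 .
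\]
The homotopy $\partial d/\partial u$ is linear over $R_\omega$ and over $R_{\lambda^+}.$ Hence it
contracts $\V(E_bGX).$ The terms of $E_bGX$ are projective, and $\V$ is fully faithful on
projectives, so $E_bGX$ is contractible. $\square$

\vspace{0.07in}

Put $Y_i=GL_i$ for $1\le i<m.$

\begin{prop}\label{nonzero}
The periodic complex $Y_i$ is not contractible.
\end{prop}

\emph{Proof:} As a module, $Y_i$ is a sum of copies of $S=\theta_\nu^\lambda\theta_\omega^\nu L_i.$
By (F1), the class of $\theta_\nu^\lambda\theta_\omega^\nu\Delta_i$ is the sum of all words of content
$\lambda$ with the letter $1$ in position $i.$ This sum differs from the corresponding sum for
$i+1.$ Since $[L_i]=[\Delta_i]-[\Delta_{i+1}],$ we get $S\ne0.$

The ring $R_\nu$ is generated by $R_\lambda$ and the element $x_1\in R_\omega.$ The latter acts
nilpotently on the simple module $L_i,$ hence by zero, and so it acts by zero on $S.$ Thus the
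entries of the differential of $Y_i$ act on $S$ as elements of positive degree in $C_\lambda.$ Such
elements are central and generate a nilpotent ideal of $\End_A(Y_i).$ An equation $1=dh+hd$
would put the identity in this ideal. $\square$

\vspace{0.07in}

Each functor $T_{\sigma_i}^{\pm1}$ on $\cO_\lambda$ is given by tensoring with a bounded complex of
projective $A$-bimodules. Let $M_\beta$ be the tensor product of these complexes along the word
$\beta.$ For the empty word take a finite projective bimodule resolution of $A.$

\begin{prop}\label{equivariant}
$G(T_\beta X)\sim M_\beta\o_A GX$ for every bounded complex $X$ in $\cO_\omega.$
\end{prop}

\emph{Proof:} The empty word is covered by Lemma~\ref{periodic}(b). By Lemma~\ref{periodic}(a) it
is enough to treat a single letter, and we may assume that $X$ consists of projectives.

The functor $T_i$ commutes with both translation functors and is linear over $R_\nu.$ Therefore
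$T_iGX\cong GT_iX$ as periodic complexes. The complex $GX$ has projective terms, so
Lemma~\ref{periodic}(b) gives $M_{\sigma_i}\o_A GX\sim T_iGX.$ This settles the letter $\sigma_i.$

Apply the result to $T_{\sigma_i}^{-1}X$ and tensor with $M_{\sigma_i^{-1}}.$ There is a
quasi-isomorphism $M_{\sigma_i^{-1}}\o_A M_{\sigma_i}\to A,$ and Lemma~\ref{periodic}(b) settles the
letter $\sigma_i^{-1}.$ $\square$

\vspace{0.1in}

{\bf Comparing dimensions}

\vspace{0.1in}

For periodic complexes $Y,Y'$ let $\Hom_A(Y,Y')$ be the $\Z/2$-graded complex of all module maps.

\begin{prop}\label{lower}
If $X$ is a bounded complex of projectives in $\cO_\omega,$ then
\[
 \dim\HH\,\Hom_A(GX,Y_i)\ \ge\ \dim\Ext^*(X,L_i).
\]
\end{prop}

\emph{Proof:} Let $Z$ be the functor that takes a module to its maximal $i$-finite quotient.
Translation functors and their adjoints preserve $i$-finite modules, so translation functors
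commute with $Z.$ Thus the surjection $GX\to GZX$ identifies $GZX$ with $ZGX.$ The terms of $Y_i$
are $i$-finite, and therefore
\[
 \Hom_A(GX,Y_i)=\Hom_A(GZX,Y_i).
\]

The complex $ZX$ lies in the semisimple category of sums of copies of $L_i.$ It is homotopy
equivalent to $L_i\o_\C V$ for a graded vector space $V.$ Since $\Hom(ZX,L_i)=\Hom(X,L_i),$ we
have $\dim V=\dim\Ext^*(X,L_i).$ It follows that
\[
 \HH\,\Hom_A(GX,Y_i)\cong V^*\o_\C\HH\,\Hom_A(Y_i,Y_i).
\]
The last factor is nonzero by Proposition~\ref{nonzero}. $\square$

\vspace{0.07in}

We can now prove the theorem. Fix $i,i'$ and let $X$ be a bounded complex of projectives
representing $T_\beta L_{i'}.$ The periodic complexes $GX$ and $M_\beta\o_A Y_{i'}$ have projective
terms. They are homotopy equivalent by Proposition~\ref{equivariant} and Lemma~\ref{periodic}(c).
The linear dual of $\Hom_A(M_\beta\o_A Y_{i'},Y_i)$ is $Y_i^*\o_A M_\beta\o_A Y_{i'}.$ By
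Proposition~\ref{lower} and Lemma~\ref{periodic}(a),
\[
 \dim\Ext^*(T_\beta L_{i'},L_i)\ \le\
 \dim\HH\bigl((\HH Y_i)^*\o_A M_\beta\o_A\HH Y_{i'}\bigr).
\]

Choose composition series of $\HH Y_i$ and $\HH Y_{i'}.$ Their factors lie in $\Irr_\lambda$ by
Proposition~\ref{killed}. For simple modules $L,L'$ the homology of $L'^*\o_A M_\beta\o_A L$ is
dual to $\Ext^*(T_\beta L,L').$ Let $\ell$ be the length of $\oplus_i\HH Y_i,$ a number that does not
depend on $\beta.$ Summing over $i,i'$ and using (\ref{burau}), we obtain
\[
 2\|\beta\|\ \le\ \ell^2\sum_{L,L'\in\Irr_\lambda}\dim\Ext^*(T_\beta L,L').
\]
This proves Theorem~\ref{blocks}. $\square$

\vspace{0.07in}

\emph{Remark:} The construction fails for $\lambda=(n,n).$ There $\nu=(1,n-1,n),$ and $e_n$ does not
lie in $\mm^2.$ For $n\ge2$ the conclusion fails too, since infinitely many elements of $\Br_{2n}$ modulo
its center are trivial on the sphere. This is why we pass to $2n-1$ strands in Section~\ref{sec-arc}.

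\section{Proof of Theorem~\ref{two-row}}

Let $1\le k<m/2.$ The partition $(m-k,k)$ has the form required in Theorem~\ref{blocks}, with
$j=m-k-1$ and $r=k.$ By (F4) and Proposition~\ref{dictionary}, the sum in that theorem equals
$r_k(\beta^{-1}).$ Since $\|\beta^{-1}\|=\|\beta\|,$ we get $r_k(\beta)\ge c\,\|\beta\|.$

For the second statement we need a standard fact.

\begin{lemma}\label{finite}
For $m\ge3$ and any $C,$ only finitely many elements of $\Br_m$ modulo its center satisfy
$\|\beta\|\le C.$
\end{lemma}

\emph{Proof:} Cutting the disk along $\gamma_1,\dots,\gamma_{m-1}$ leaves an annulus. An arc that meets
these segments boundedly many times is cut into boundedly many embedded arcs with ends on the inner
boundary. So there are finitely many possibilities for each isotopy class $\beta\gamma_i.$ A braid that
fixes all the $\gamma_i$ up to isotopy is central. $\square$

\vspace{0.07in}

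The braids that act by shifts form a normal subgroup, on which $r_k$ is constant. By
Lemma~\ref{finite}, its image $\Gamma$ in the quotient of $\Br_m$ by the center is finite. Pure braids
form a torsion-free normal subgroup of this quotient. That subgroup meets $\Gamma$ trivially, and so it
commutes with $\Gamma.$ In particular, $\Gamma$ commutes with the Dehn twists $\sigma_i^2.$ Hence $\Gamma$
fixes every $\gamma_i$ and is trivial. $\square$

\section{Proof of Theorems~\ref{faithful} and \ref{bound}}\label{sec-arc}

\emph{Proof of Theorem~\ref{bound}:} Take $m=2n-1$ and $k=n-1.$ Then $H_{m,k}$ is the quotient of
$H^n\o\C$ by $X_{2n}.$ For $\beta\in\Br_{2n-1},$ the number $r_k(\beta)$ is the total dimension of the
\emph{reduced} Khovanov homology of the links $W(b)\beta a,$ with the base point on the last strand.

Over $\C,$ reduced homology has dimension at most that of unreduced homology. Indeed, the deformation
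of the Khovanov complex with $X^2=t$ \cite{Lee} is a complex of free graded $\C[X]$-modules, where $X$
acts at the base point. Up to homotopy it is a sum of shifts of $\C[X]$ and of complexes
$\C[X]\stackrel{X^e}{\lra}\C[X]$ with $e\ge1.$ Setting $X=0$ gives the reduced complex, to whose homology
these summands contribute $1$ and $2.$ Setting $X^2=0$ gives the unreduced complex, to whose homology
they contribute $2$ and at least $2.$

Thus $N(\beta)\ge r_k(\beta)\ge c\,\|\beta\|$ by Theorem~\ref{two-row}. $\square$

\vspace{0.07in}

For a fixed braid $g,$ each $\cR_gP_a$ is a bounded complex of projectives. So there is a constant $C_g$
with
\begin{equation}\label{quasi}
 N(\beta g)\le C_g\,N(\beta)\qquad\mbox{for all }\beta.
\end{equation}

\emph{Proof of Corollary~\ref{proper}:} The stabilizer of the last point in $\Mod_{2n}$ is the quotient of
$\Br_{2n-1}$ by its center. For this subgroup the claim follows from Theorem~\ref{bound} and
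Lemma~\ref{finite}. The subgroup has finite index, and (\ref{quasi}) extends the claim to each coset.
$\square$

\vspace{0.07in}

\emph{Proof of Corollary~\ref{growth}:} Choose $q\ge1$ such that $\beta^q$ fixes the last point. Let $\alpha$ be
the boundary of a small neighborhood of $\gamma_1,$ an essential closed curve. The intersection number of
$\alpha$ with $\beta^{qp}\alpha$ is at most $4I(\gamma_1,\beta^{qp}\gamma_1).$ By Thurston's theorem it is
asymptotic to a positive multiple of $\delta^{qp}$ \cite[Chapter 14]{FM}. Theorem~\ref{bound} gives the
inequality for exponents divisible by $q,$ and (\ref{quasi}) gives it for the others. $\square$

\vspace{0.07in}

\emph{Proof of Theorem~\ref{faithful}:} The braids for which $\cR_\beta$ is isomorphic to a shift of the
identity form a subgroup. Let $\Gamma$ be its image in $\Mod_{2n}.$ For such a braid, the total rank of the
homology of the links $W(b)\beta a$ over the given coefficients is the rank of $H^n.$ Hence
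$N(\beta)\le N(1),$ and $\Gamma$ is finite by Corollary~\ref{proper}.

Now we use the center. Let $X_1,\dots,X_{2n}$ be the central elements of $H^n$ from \cite{Kh2}, and let $\pi$
be the permutation of $\beta.$ By \cite[Section 5]{Kh2}, right multiplication by $X_i$ on the complex of
bimodules $\cR_\beta H^n$ is homotopic to left multiplication by $X_{\pi(i)}.$ An isomorphism of $\cR_\beta$
with a shift of the identity, evaluated on $H^n,$ intertwines both multiplications. Therefore
$X_{\pi(i)}=X_i$ for all $i.$

For $n\ge2$ and $i\ne i'$ there is a matching $a$ that does not join $i$ to $i'.$ The elements $X_i$ and
$X_{i'}$ then act on different circles of $W(a)a,$ so they are distinct in every characteristic. Thus $\pi$ is
trivial, and $\Gamma$ lies in the pure mapping class group of the sphere. That group is torsion-free, so the
finite group $\Gamma$ is trivial. $\square$

\section{Conjectures on other shapes and on single links}\label{sec-conj}

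The proof of Theorem~\ref{blocks} needs a symmetric polynomial that has no linear term before a raising functor
is applied and acquires one afterwards. This restricts the shape of $\lambda.$ We expect that the restriction
belongs only to the method.

\begin{conjecture}
For every partition $\lambda$ of $m$ that is not a rectangle, only central braids act by a shift on the
triangulated category generated by $\Irr_\lambda.$ For a rectangle with at least two rows and two columns, the
braids that act by a shift are those that are trivial on the sphere.
\end{conjecture}

Theorem~\ref{bound} bounds a sum over all closures of a braid. A single closure can stay simple, because infinitely
many mapping classes preserve a given matching. The natural measure of complexity for one closure is the distance
of its bridge sphere in the curve complex.

\begin{conjecture}
For fixed $n\ge3$ and $C,$ there is a bound on the distance of any $n$-bridge sphere of a link whose Khovanov
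homology has rank at most $C.$
\end{conjecture}

\begin{thebibliography}{99}

\bibitem{AbS} M.~Abouzaid and I.~Smith, Khovanov homology from Floer cohomology,
\emph{J. Amer. Math. Soc.} 32 (2019).

\bibitem{AS} H.~H.~Andersen and C.~Stroppel, Twisting functors on $\cO$,
\emph{Represent. Theory} 7 (2003).

\bibitem{AMU} J.~E.~Andersen, G.~Masbaum and K.~Ueno, Topological quantum field theory and the
Nielsen--Thurston classification of $M(0,4)$, \emph{Math. Proc. Cambridge Philos. Soc.} 141 (2006).

\bibitem{BG} J.~Baldwin and J.~E.~Grigsby, Categorified invariants and the braid group,
\emph{Proc. Amer. Math. Soc.} 143 (2015).

\bibitem{BaS} J.~Batson and C.~Seed, A link-splitting spectral sequence in Khovanov homology,
\emph{Duke Math. J.} 164 (2015).

\bibitem{BGS} A.~Beilinson, V.~Ginzburg and W.~Soergel, Koszul duality patterns in representation theory,
\emph{J. Amer. Math. Soc.} 9 (1996).

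\bibitem{BFK} J.~Bernstein, I.~Frenkel and M.~Khovanov, A categorification of the Temperley--Lieb algebra and
Schur quotients of $U(\mathfrak{sl}_2)$ via projective and Zuckerman functors, \emph{Selecta Math.} 5 (1999).

\bibitem{BS1} J.~Brundan and C.~Stroppel, Highest weight categories arising from Khovanov's diagram algebra I:
cellularity, \emph{Mosc. Math. J.} 11 (2011).

\bibitem{BS2} J.~Brundan and C.~Stroppel, Highest weight categories arising from Khovanov's diagram algebra II:
Koszulity, \emph{Transform. Groups} 15 (2010).

\bibitem{BS3} J.~Brundan and C.~Stroppel, Highest weight categories arising from Khovanov's diagram algebra III:
category $\cO$, \emph{Represent. Theory} 15 (2011).

\bibitem{CK} Y.~Chen and M.~Khovanov, An invariant of tangle cobordisms via subquotients of arc rings,
\emph{Fund. Math.} 225 (2014).

\bibitem{Eis} D.~Eisenbud, Homological algebra on a complete intersection, with an application to group
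representations, \emph{Trans. Amer. Math. Soc.} 260 (1980).

\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{FK} I.~Frenkel and M.~Khovanov, Canonical bases in tensor products and graphical calculus for
$U_q(\mathfrak{sl}_2)$, \emph{Duke Math. J.} 87 (1997).

\bibitem{FKS} I.~Frenkel, M.~Khovanov and C.~Stroppel, A categorification of finite-dimensional irreducible
representations of quantum $\mathfrak{sl}_2$ and their tensor products, \emph{Selecta Math.} 12 (2006).

\bibitem{GL} J.~Graham and G.~Lehrer, The representation theory of affine Temperley--Lieb algebras,
\emph{Enseign. Math.} 44 (1998).

\bibitem{HN} M.~Hedden and Y.~Ni, Khovanov module and the detection of unlinks, \emph{Geom. Topol.} 17 (2013).

\bibitem{Jen} L.~T.~Jensen, The 2-braid group and Garside normal form, \emph{Math. Z.} 286 (2017).

\bibitem{Jones} V.~F.~R.~Jones, Hecke algebra representations of braid groups and link polynomials,
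\emph{Ann. of Math.} 126 (1987).

\bibitem{Kh1} M.~Khovanov, A functor-valued invariant of tangles, \emph{Algebr. Geom. Topol.} 2 (2002).

\bibitem{Kh2} M.~Khovanov, Crossingless matchings and the cohomology of $(n,n)$ Springer varieties,
\emph{Commun. Contemp. Math.} 6 (2004).

\bibitem{KS} M.~Khovanov and P.~Seidel, Quivers, Floer cohomology, and braid group actions,
\emph{J. Amer. Math. Soc.} 15 (2002).

\bibitem{KM} P.~Kronheimer and T.~Mrowka, Khovanov homology is an unknot-detector,
\emph{Publ. Math. IH\'ES} 113 (2011).

\bibitem{Lee} E.~S.~Lee, An endomorphism of the Khovanov invariant, \emph{Adv. Math.} 197 (2005).

\bibitem{LOT} R.~Lipshitz, P.~Ozsv\'ath and D.~Thurston, A faithful linear-categorical action of the mapping class
group of a surface with boundary, \emph{J. Eur. Math. Soc.} 15 (2013).

\bibitem{MS} V.~Mazorchuk and C.~Stroppel, A combinatorial approach to functorial quantum $\mathfrak{sl}_k$ knot
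invariants, \emph{Amer. J. Math.} 131 (2009).

\bibitem{Roz} L.~Rozansky, A categorification of the stable $SU(2)$ Witten--Reshetikhin--Turaev invariant of links
in $S^2\times S^1$, arXiv:1011.1958.

\bibitem{Soe} W.~Soergel, Kategorie $\cO$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe,
\emph{J. Amer. Math. Soc.} 3 (1990).

\bibitem{Str} C.~Stroppel, Parabolic category $\cO$, perverse sheaves on Grassmannians, Springer fibres and
Khovanov homology, \emph{Compos. Math.} 145 (2009).

\bibitem{Web} B.~Webster, Tensor product algebras, Grassmannians and Khovanov homology, arXiv:1312.7357.

\end{thebibliography}

\end{document}
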